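\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,esint}
\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\sc Pointwise estimates and the Harnack inequality for double}

\centerline{\sc divergence form equations with measurable coefficients}

\vspace*{0.3cm}

{\small
{\bf Abstract.}
We consider nonnegative solutions to a double divergence form elliptic equation with a measurable
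uniformly elliptic diffusion matrix $A$ and lower order coefficients in $L^d$. The logarithm of the solution at a
point is estimated by the Dini integral of the mean oscillation of $A$ at this point and the Riesz potential of the drift.
Neither continuity nor smallness of the coefficients is assumed. This gives the Harnack inequality for a class
that includes discontinuous matrices and critical drifts, with a constant of optimal order in each coefficient.
A second order version of the estimate gives a necessary and sufficient condition for the Harnack inequality
when a square function of the coefficients is bounded.
}

\section{Introduction}

This paper is concerned with nonnegative solutions to the stationary Kolmogorov equation
\begin{equation}\label{eq1}
\partial_{x_i}\partial_{x_j}\bigl(a^{ij}\varrho\bigr)-\partial_{x_i}\bigl(b^i\varrho\bigr)+c\varrho=0
\end{equation}
in $\mathbb{R}^d$, $d\ge2$, where $A=(a^{ij})$ is a symmetric matrix with $\nu I\le A\le \nu^{-1}I$. Put
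$$
L\psi=a^{ij}\partial_{x_i}\partial_{x_j}\psi+b^i\partial_{x_i}\psi .
$$
By a solution on an open set $\Omega$ we mean a function $\varrho$ such that
$\varrho, b^i\varrho, c\varrho\in L^1_{loc}(\Omega)$ and
$$
\int_\Omega (L\psi+c\psi)\varrho\,dx=0\quad \hbox{for all } \psi\in C_0^\infty(\Omega).
$$
Our results are local, so we take $\Omega=B_4$, where $B_r=B(0,r)$. Other balls are covered by scaling.
The Harnack inequality is a bound, independent of the nonzero solution $\varrho\ge0$, for the ratio
$$
H(\varrho)=\esssup_{B_1}\varrho\,\big/\essinf_{B_1}\varrho .
$$

Continuity of $A$ is not enough for such a bound, as shown by Bauman \cite{Bau}. For Dini continuous $A$ the
Harnack inequality was proved by Mamedov \cite{Mam} when $b=0$ and by Bogachev and Shaposhnikov \cite{BS} when $b$ is bounded.
For $b=0$ and $c=0$, Dong, Escauriaza and Kim \cite{DEK} relaxed Dini continuity to the Dini mean oscillation condition
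\begin{equation}\label{dmo}
\int_0^1\frac{w(r)}{r}\,dr<\infty,\qquad w(r)=\sup_x\fint_{B(x,r)}|A(y)-A_{x,r}|\,dy,
\end{equation}
where $f_{x,r}$ denotes the mean of $f$ over $B(x,r)$. A direct proof has recently been given by Dong, Kim and Lee \cite{DKL},
who also showed that (\ref{dmo}) is strictly weaker than its analogs with $L^q$-means, $q>1$.
Our starting point is the theorem of Bogachev, R\"ockner and Shaposhnikov \cite[Theorem 3.5]{BRS}: the Harnack inequality holds
under (\ref{dmo}) if $|b|,c\in L^p$ with $p>d$. Gy\"ongy and Kim \cite{GK} extended it to parabolic equations and to
lower order coefficients in subcritical Morrey classes. Both papers use Zvonkin's transform.
In all these results $A$ is continuous, the drift is subcritical, and the constant depends on the whole function $w$.
More is known for divergence form equations: see \cite{Sak} for drifts in the Lorentz space $L^{d,1}$ and
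\cite{SS} for explicit constants.

The problem of optimal conditions for the Harnack inequality was posed in \cite{BRS}. We address three parts of it.

$\bullet$ Can one dispense with the continuity of $A$ and reach the exponent $p=d$?

$\bullet$ How does the Harnack constant grow with the coefficients?

$\bullet$ Which conditions are both necessary and sufficient?

Our answers are given in terms of the potentials
\begin{equation}\label{pot}
P_q(x)=\int_0^1\fint_{B(x,r)}|A(y)-A_{x,r}|^q\,dy\,\frac{dr}{r}+\int_{B(x,1)}\frac{|b(y)|^q}{|x-y|^{d-q}}\,dy,\qquad q=1,2 .
\end{equation}

(i) For every measurable $A$, all $|b|,c\in L^d$ and every nonzero solution $\varrho\ge 0$ there is a number $m$ such that
\begin{equation}\label{main}
|\ln\varrho(x)-m|\le C(d,\nu)\bigl(1+\|b\|_{L^d}^d+\|c\|_{L^d}^{1/2}+P_1(x)\bigr)\quad\hbox{a.e. on } B_1
\end{equation}
(Theorem \ref{th1}). Hence the Harnack inequality holds whenever $P_1$ is bounded. Compared with (\ref{dmo}),
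the supremum in $x$ now stands outside the integral, and no smallness or uniform convergence is needed.
In particular, $A$ may be discontinuous and need not belong to $VMO$.

(ii) Under (\ref{dmo}) and for $|b|\in L^p$, $p>d$, we obtain
\begin{equation}\label{sharp}
\ln H(\varrho)\le C(d,\nu,p)\Bigl(1+\int_0^1\frac{w(r)}{r}\,dr+\|b\|_{L^p}+\|c\|_{L^d}^{1/2}\Bigr).
\end{equation}
Each of the three terms has the optimal order. For $d\ge3$ the term $\|b\|_{L^d}^d$ in (\ref{main}) is optimal too,
and it cannot be replaced by a bound in terms of $\|b\|_{L^q}$ with $q<d$.

(iii) We write down an explicit integral $U$ of the coefficients such that (\ref{main}) holds for $\ln\varrho-U$ with
$P_2$ in place of $P_1$. So, if $P_2$ is bounded, the Harnack inequality is equivalent to the boundedness of $U$.
In the plane this covers all $A$ satisfying (\ref{dmo}) and all $|b|\in L^2$. In any dimension, for such $A$ and $g\in L^d$,
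the Harnack inequality holds uniformly over the drifts with $|b|\le g$ precisely when the Riesz potential of $g$ is bounded.
For $b=0$ the function $U$ is a variant of the exponent found by Maz'ya and McOwen \cite{MM} in the asymptotics of solutions at a point where
$A$ is square Dini continuous.

The Morrey classes of \cite{GK} contain coefficients outside $L^d$, which we do not cover. We also do not treat solutions that change sign.

We do not use Zvonkin's transform. For measurable $A$ the basic tool is the
reverse H\"older inequality of Fabes and Stroock \cite{FS} (see \cite{Kr}, \cite{JW} for drifts in $L^d$).
It bounds the effect of one scale by the power $1/d$ of the mean oscillation, and this is not summable under our hypotheses.
We apply it only on balls of a variable radius on which the oscillation is small. The averages of $\varrho$ over these balls
satisfy an $L^2$-estimate, which gives the correct power. Calder\'on--Zygmund estimates above a variable scale are familiar in
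homogenization, see \cite{AD}. We work on annuli, which allows the drift to be large inside the annulus under consideration. Annuli on which the
coefficients are large are crossed by means of a critical radius function in the spirit of Shen \cite{Shen}.

Estimates for averages of solutions are collected in \S2, the pointwise estimates are proved in \S3, and
\S4 contains the Harnack inequalities and the examples.

\section{Averages of nonnegative solutions}

The following conditions are assumed in the rest of the paper.

\, $\rm\bf H_a$ \, $A$ is a symmetric Borel matrix and $\nu I\le A(x)\le\nu^{-1}I$ for all $x$.

\, $\rm\bf H_b$ \, $|b|, c\in L^d(B_4)$, and these functions are extended by zero outside $B_4$.

\vspace*{0.2cm}

By $\varrho$ we always denote a nonnegative nonzero solution to (\ref{eq1}) on $B_4$. Unless stated otherwise, constants $C$ depend
only on $d$ and $\nu$. We write $d'=d/(d-1)$ and $\|\cdot\|_q$ for the norm in $L^q(\mathbb{R}^d)$, and $\lambda B$ is the concentric
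dilate of a ball $B$. The function $\varrho(x+ry)$ solves the equation with coefficients $A(x+ry)$, $rb(x+ry)$, $r^2c(x+ry)$.
This rescaling preserves $\|b\|_d$ and multiplies $\|c\|_d$ by $r$.

The letter $S$ is reserved for constant matrices satisfying $\rm\bf H_a$. Let $\Delta_S\psi=\tr(SD^2\psi)$ and let $\Gamma_S$ be the
standard fundamental solution, so that $\Delta_S\Gamma_S=\delta_0$ and
$$
\nabla\Gamma_S(z)=\frac{S^{-1}z}{|\partial B_1|\sqrt{\det S}\,\langle S^{-1}z,z\rangle^{d/2}} .
$$
The equation can be written as
\begin{equation}\label{frozen}
\int\varrho\,\Delta_S\psi\,dy=\int\bigl[\tr\bigl((S-A)D^2\psi\bigr)-\langle b,\nabla\psi\rangle-c\psi\bigr]\varrho\,dy .
\end{equation}
Fix a radial function $\chi\in C_0^\infty(B_{0.9})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{0.6}$. Let $\varphi$ be the probability density
proportional to $\chi(\nu^{-1/2}S^{-1/2}y)$, where $S=I$ if no matrix is specified, and let $\varphi_t(y)=t^{-d}\varphi(y/t)$.
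Then $\varphi_t$ has support in $B_t$. By the mean value theorem, $h*\varphi_t(y)=h(y)$ if $\Delta_Sh=0$ on $B(y,t)$.

We shall use a standard absorption lemma.

\begin{lemma}\label{lem1}
Let $B_0$ be a ball, $f\in L^q(B_0)$, $q\ge1$, $n\ge1$. There is $\theta=\theta(d,n)>0$ such that if
$$
\|f\|_{L^q(B(y,s))}\le\theta\|f\|_{L^q(B(y,6s))}+Ms^{-n}\quad\hbox{whenever } B(y,6s)\subset B_0,
$$
then $\|f\|_{L^q(B(y,s))}\le C(d,n)Ms^{-n}$ whenever $B(y,2s)\subset B_0$.
\end{lemma}
\begin{proof}
Let $Y<\infty$ be the supremum of $s^n\|f\|_{L^q(B(y,s))}$ over the balls with $B(y,2s)\subset B_0$. Cover such a ball $B(y,s)$ by $C(d)$ balls of
radius $s/12$ centered in it. The hypothesis gives $Y\le C(d,n)(\theta Y+M)$.
\end{proof}

A ball $B$ of radius $r$ will be called admissible if the closure of $4B$ lies in $B_4$ and
$$
\|b\|_{L^d(4B)}+r\|c\|_{L^d(4B)}\le\delta,
$$
where $\delta=\delta(d,\nu)>0$ is fixed in the next lemma. The lemma follows the arguments of \cite{FS} and \cite{BKR}.
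We prove it because our solutions are only assumed to be integrable.

\begin{lemma}\label{lem2}
If $\delta$ is sufficiently small, then for every admissible ball $B$
\begin{equation}\label{rh}
\fint_{2B}\varrho\,dy+\Bigl(\fint_B\varrho^{d'}dy\Bigr)^{1/d'}\le C\fint_B\varrho\,dy .
\end{equation}
\end{lemma}
\begin{proof}
Let $B'$ be a ball of radius $s$ with $\overline{2B'}\subset B_4$. We claim that
\begin{equation}\label{abp}
\|\varrho\|_{L^{d'}(B')}\le C\int_{2B'}(s^{-1}+|b|+s|c|)\varrho\,dy .
\end{equation}
We may take $s=1$. For a smooth positive $f$ on $\overline{2B'}$ there is a smooth convex function $z$ with $\det D^2z=f^d$ in $2B'$ and $z=0$ on
the boundary, see \cite{CNS}. By Aleksandrov's estimate \cite[Lemma 9.2]{GT} and convexity, $|z|+|\nabla z|\le C\|f\|_{L^d(2B')}$ on $\frac32B'$.
Moreover, $\tr(AD^2z)\ge d\nu f$. Test the equation with $\eta z$, where $\eta\in C_0^\infty(\frac32B')$, $\eta\ge0$ and $\eta=1$ on $B'$.
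Then (\ref{abp}) follows by duality. In particular, $\varrho\in L^{d'}(4B)$.

If $2B'\subset4B$, the terms with $b$ and $c$ in (\ref{abp}) are at most $C\delta\|\varrho\|_{L^{d'}(2B')}$. Lemma \ref{lem1} with $B_0=2B'$ gives
\begin{equation}\label{wrh}
\|\varrho\|_{L^{d'}(B')}\le Cs^{-1}\int_{2B'}\varrho\,dy .
\end{equation}
It remains to estimate the first term in (\ref{rh}). Rescale so that $4B=B_1$ and put $\zeta=(1-|y|^2)^+$. For large $n=n(d,\nu)\ge3$,
$$
\tr(AD^2\zeta^n)=\zeta^{n-2}\bigl[4n(n-1)\langle Ay,y\rangle-2n\zeta\tr A\bigr]\ge\zeta^{n-2}-C\,1_{B_{1/4}} .
$$
Cover $B_1$ by balls $B'$ such that the balls $2B'$ have bounded overlap and $\zeta$ is comparable to the radius on each of them.
Applying H\"older's inequality and (\ref{wrh}) on these balls, we get
$$
\int\bigl(|b||\nabla\zeta^n|+|c|\zeta^n\bigr)\varrho\,dy\le C\delta\int\zeta^{n-2}\varrho\,dy .
$$
For small $\delta$ the test function $\zeta^n$ therefore yields $\int\zeta^{n-2}\varrho\,dy\le C\int_{B_{1/4}}\varrho\,dy$.
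\end{proof}

A ball contained in an admissible ball is admissible, and so are all sufficiently small balls centered in a given compact subset of $B_4$.
Thus (\ref{rh}) implies that $\varrho$ has a positive integral over every ball. It also implies that the set $\{\varrho=0\}$ has no density points,
so $\varrho>0$ a.e. Finally, $\varrho*\varphi_t(y)$ is comparable to $\varrho_{y,t}$ if $B(y,t)$ is admissible.

The next lemma controls the zero order term on a ball that need not be admissible.

\begin{lemma}\label{lem3}
There is $C_0=C_0(d,\nu)\ge1$ with the following property. Let $x\in B_1$, $r\le1$ and
$$
M(x,r):=C_0\,r\|c\|_d\exp\bigl(C_0\|b\|^d_{L^d(B(x,2r))}\bigr)\le1/2 .
$$
Then
$$
\int_{B(x,r/2)}|c|\varrho\,dy\le CM(x,r)\int_{B(x,r)\setminus B(x,r/2)}(r^{-2}+r^{-1}|b|)\varrho\,dy .
$$
\end{lemma}
\begin{proof}
We may assume that $B(x,r)=B_1$ and $M=M(x,r)>0$. For small $h$ the smooth positive function $\varrho_h=\varrho*\varphi_h$ solves the equation with smooth
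coefficients $A_h=((A\varrho)*\varphi_h)/\varrho_h$ and similarly defined $b_h$, $c_h$. The matrix $A_h$ satisfies $\rm\bf H_a$.
Put $f_h=((|c|\varrho)*\varphi_h)/\varrho_h\ge|c_h|$. By (\ref{rh}),
$$
|b_h(y)|^d\le C\fint_{B(y,h)}|b|^d\,dz,\qquad f_h(y)^d\le C\fint_{B(y,h)}|c|^d\,dz .
$$
Let $L_hz=-f_h$ in $B_1$ and $z=0$ on $\partial B_1$. The Aleksandrov maximum principle (\cite[Theorem 9.1]{GT}, with the constant given by its proof)
states that
$$
0\le z\le C\exp\bigl(C\|b_h\|_{L^d(B_1)}^d\bigr)\|f_h\|_{L^d(B_1)} .
$$
Hence $z\le M$ if $C_0$ is large. By Cauchy's inequality,
$$
(L_h+c_h)\bigl(\chi^2e^{-z/M}\bigr)\ge e^{-z/M}\Bigl[\frac{\chi^2f_h}{2M}-4\langle A_h\nabla\chi,\nabla\chi\rangle+L_h(\chi^2)\Bigr].
$$
The integral of the left side against $\varrho_h$ is zero. It remains to let $h\to0$.
\end{proof}

We come to the main estimate of this section. For a bounded set $E$ put
$$
\|u\|_{*,E}=\sup\Bigl\{\Bigl|\int u\psi\,dy\Bigr|\colon\ \psi\in C_0^\infty(\mathbb{R}^d),\ {\rm supp}\,\psi\subset E,\ |\nabla\psi|\le1\Bigr\}.
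$$

\begin{proposition}\label{prop1}
There is $\eps_0=\eps_0(d,\nu)>0$ with the following property. Let $B$ be an admissible ball of radius $r$, let $\lambda>0$, and put
$$
a=|A-S|+r|b|+r^2|c|,\qquad \eps^2=\fint_B(a^2+a^d)\,dy,\qquad X=\frac{\|\varrho-\lambda\|_{*,B}}{\lambda r^{d+1}} .
$$
If $\eps\le\eps_0$, then
$$
\fint_{\frac12B}a\,|\varrho-\lambda|\,dy\le C\lambda\,\eps(\eps+X).
$$
\end{proposition}
\begin{proof}
We may assume that $B=B_1$, $\lambda=1$ and $\eps>0$. Put $u=\varrho-1$ and set $a=0$ outside $B_1$.

{\it Step 1.} Let $\alpha\in(0,1)$. Until $\alpha$ is fixed, the constants $C$ do not depend on it.
Let $O$ be the open set where the uncentered maximal function of $a^d$ exceeds $\alpha^d$. Then $|O|\le C\alpha^{-d}\eps^2$. For $t_0>0$ put
$$
t(y)=\tfrac14\,{\rm dist}(y,\mathbb{R}^d\setminus O)+t_0 .
$$
This function is Lipschitz with constant $1/4$, and $t\le1/100$ if $t_0$ and $\eps_0=\eps_0(d,\alpha)$ are small. On $B_{0.9}$ define
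$$
\bar u(y)=u*\varphi_{t(y)}(y),\qquad g(y)=\fint_{B(y,3t(y))}a\varrho\,dz,\qquad
\bar a(y)=\Bigl(\fint_{B(y,3t(y))}a^d\,dz\Bigr)^{1/d}.
$$
The ball $B(y,5t(y))$ is not contained in $O$, so $\bar a\le C\alpha$. By H\"older's inequality and (\ref{rh}),
\begin{equation}\label{g}
g\le C\bar a\,(1+\bar u)\le C\bar a+C\alpha|\bar u| .
\end{equation}

{\it Step 2.} We show that if $B(y_0,6s)\subset B_{0.9}$, then
\begin{equation}\label{loc}
\|\bar u\|_{L^2(B(y_0,s))}\le C\|g\|_{L^2(B(y_0,6s))}+Cs^{-1-d/2}X .
\end{equation}
If $t(y_0)\ge s$, then $t\ge3s/4$ and $|\bar u|\le Cs^{-d-1}X$ on $B(y_0,s)$, which gives (\ref{loc}).
Let $t(y_0)<s$. Then $t\le2s$ on $Q=B(y_0,4s)$. For a function $f$ on $Q$ put
$$
\widetilde f(\xi)=\int_Qf(z)\varphi_{t(z)}(\xi-z)\,dz,
$$
and let $\mu=\widetilde{a\varrho}$. If $|\xi-z|<t(z)$, then $\frac34t(z)\le t(\xi)\le\frac54t(z)$. Hence $\mu$ vanishes outside $B(y_0,6s)$, and
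$$
\mu\le Cg,\qquad \int\mu\,d\xi=\int_Qa\varrho\,dz .
$$

Let $y\in B(y_0,s)$. By the mean value theorem the smooth function $\Psi=\Gamma_S*(\varphi_{t(y)}-\varphi_s)$ vanishes outside $B_{2s}$. Moreover,
$$
|\Psi(z)|+|\nabla\Psi(z)|\le C(|z|+t(y))^{1-d},\qquad D^2\Psi=K_{t(y)}-K_s,
$$
where $K_t=D^2\Gamma_S*\varphi_t$ satisfies $|K_t|\le Ct^{-d}$. Put $F=(S-A)\varrho$.
Applying (\ref{frozen}) to $\Psi(y-\cdot)$, we obtain
\begin{multline*}
|\bar u(y)|\le|u*\varphi_s(y)|+\Bigl|\int_Q\tr\bigl(K_{t(y)}(y-z)F(z)\bigr)dz\Bigr|
\\
+C\int_Q\bigl(s^{-d}+(|y-z|+t(y))^{1-d}\bigr)a(z)\varrho(z)\,dz .
\end{multline*}
The first term is at most $Cs^{-d-1}X$. If $|\xi-z|<t(z)$, then $|y-\xi|\le\frac54|y-z|+t(y)$. So the last term is at most
$C\int(s^{-d}+|y-\xi|^{1-d})\mu(\xi)\,d\xi$, and its norm in $L^2(B(y_0,s))$ is at most $C\|\mu\|_2$.

In the second term replace $K_{t(y)}$ by $K_{t(y)}*\varphi_{t(z)}$. By the mean value theorem these kernels coincide at $y-z$ if
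$|y-z|\ge t(y)+t(z)$, in particular, if $|y-z|\ge3t(y)$. Both are bounded by $Ct(y)^{-d}$, so the error is at most $Cg(y)$.
The new integral equals
$$
\varphi_{t(y)}*\bigl(\partial_i\partial_j\Gamma_S*\widetilde F^{ij}\bigr)(y).
$$
Since $|\widetilde F|\le\mu$, the maximal theorem and Plancherel's theorem bound its $L^2$-norm by $C\|\mu\|_2$. This proves (\ref{loc}).

{\it Step 3.} The function $\bar u$ is bounded because $t\ge t_0$. Fix $\alpha=\alpha(d,\nu)$ so small that (\ref{g}) and (\ref{loc}) allow us to
apply Lemma \ref{lem1}. Then
$$
\|\bar u\|_{L^2(B_{3/4})}\le C\bigl(\|\bar a\|_{L^2(B_{0.9})}+X\bigr).
$$
Let $t_0\to0$. Almost everywhere outside $O$ we have $\bar a\to a$ and $\bar u\to u$. On $O$ the functions $\bar u$, $g$, $\bar a$ converge to the corresponding
functions with $t_0=0$, for which we keep the same notation. Recall that $\bar a\le C$ and $|O|\le C\eps^2$. Dominated convergence and Fatou's lemma give
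$$
\|u\|_{L^2(B_{3/4}\setminus O)}+\|\bar u\|_{L^2(B_{3/4}\cap O)}\le C(\eps+X).
$$
Therefore, $\int_{B_{1/2}\setminus O}a|u|\,dy\le C\eps(\eps+X)$. Next, $\int_Oa\,dy\le\|a\|_2|O|^{1/2}\le C\eps^2$.
Finally, $B(z,t(z))\subset B_{3/4}\cap O$ for $z\in B_{1/2}\cap O$. Arguing as for $\mu$ and using (\ref{g}), we get
$$
\int_{B_{1/2}\cap O}a\varrho\,dz\le C\int_{B_{3/4}\cap O}g\,dy\le C\int_{B_{3/4}\cap O}(1+|\bar u|)\,dy\le C\eps(\eps+X).
$$
These three bounds prove the assertion.
\end{proof}

\section{Pointwise estimates of solutions}

For $x\in B_1$ and $0<r\le1$ put
$$
U_r(x)=-\int_{r<|z|<1}\Bigl[\tr\bigl(A(x+z)D^2\Gamma_S(z)\bigr)+\langle b(x+z),\nabla\Gamma_S(z)\rangle\Bigr]_{S=A_{x,|z|}}dz .
$$
Since $\nabla\Gamma_S$ is homogeneous of degree $1-d$, the kernel $D^2\Gamma_S$ has zero mean on every sphere centered at the origin.
Thus on each sphere we may subtract any constant matrix from $A(x+z)$. Splitting the integral into dyadic annuli, we see that
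\begin{equation}\label{U}
|U_r(x)|\le C(1+P_1(x)).
\end{equation}

The following theorem is our main result.

\begin{theor}\end{theor}
\begin{theorem}\label{th1}
Let conditions $\rm\bf H_a$ and $\rm\bf H_b$ hold and let $\varrho$ be a nonnegative nonzero solution to {\rm(\ref{eq1})} on $B_4$. Put
$$
\Lambda=1+\|b\|_d^d+\|c\|_d^{1/2}.
$$
Then there is a number $m=m(\varrho)$ such that for every $x\in B_1$
\begin{align}
\limsup_{r\to0}\,|\ln\varrho_{x,r}-m|&\le C\bigl(\Lambda+P_1(x)\bigr),\label{est1}\\
\limsup_{r\to0}\,|\ln\varrho_{x,r}-m-U_r(x)|&\le C\bigl(\Lambda+P_2(x)\bigr),\label{est2}
\end{align}
where $C=C(d,\nu)$. If $|b|\in L^p(B_4)$ with $p>d$, the same estimates hold with
$\Lambda=1+\|b\|_p+\|c\|_d^{1/2}$ and $C=C(d,\nu,p)$.
\end{theorem}

At the Lebesgue points of $\varrho$ estimate (\ref{est1}) becomes (\ref{main}).

The proof needs three lemmas. Fix $x\in B_1$ and put
$$
r_k=2^{-k},\qquad S_k=A_{x,r_k},\qquad E_k=B(x,r_k)\setminus B(x,r_{k+1}),\qquad E_k^n=\bigcup_{|j-k|\le n}E_j .
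$$
When dealing with a fixed index $k$, we shift and rescale so that $x=0$ and $r_k=1$.

We first attach to every annulus a typical value of $\ln\varrho$. For $y\in B_2$ let $\tau_0(y)$ be the largest $r\le1/16$ for which $B(y,r)$ is admissible,
and let $\tau(y)=\min\{\tau_0(y),|y-x|/16\}$. Both functions are $1$-Lipschitz, since admissibility passes to smaller balls. Put
$$
v_0(y)=\ln\bigl(\varrho*\varphi_{\tau_0(y)}(y)\bigr),\qquad v(y)=\ln\bigl(\varrho*\varphi_{\tau(y)}(y)\bigr),
$$
$$
m=\fint_{B_2}v_0\,dy,\qquad m_k=\fint_{E_k}v\,dy .
$$
The number $m$ does not depend on $x$. The gradient of $\varrho*\varphi_t(y)$ in $(y,t)$ is bounded by $C\varrho_{y,t}/t$. So (\ref{rh}) gives
\begin{equation}\label{gradv}
|\nabla v_0|\le C/\tau_0,\qquad |\nabla v|\le C/\tau .
\end{equation}

\begin{lemma}\label{lem4}
We have $|m_0-m|\le C(1+\|b\|_d+\|c\|_d^{1/2})$, and for all $k\ge0$
$$
|m_{k+1}-m_k|\le C\bigl(1+\|b\|_{L^d(E_k^2)}+(r_k\|c\|_d)^{1/2}\bigr).
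$$
\end{lemma}
\begin{proof}
Let $r_k=1$, $E=E_k\cup E_{k+1}$, $\beta=\|b\|_{L^d(E_k^2)}$ and $\gamma=\|c\|_d$. If $y\in E$ and $\tau(y)<t\le1/64$, then $B(y,t)$ is not admissible, and so
$\int_{B(y,4t)}(|b|^d+t^d|c|^d)\,dz\ge(\delta/2)^d$. Integration in $y$ gives
$$
|E\cap\{\tau<t\}|\le C(t^d\beta^d+t^{2d}\gamma^d).
$$
Since $d\ge2$, with $s_0=64+\beta+\gamma^{1/2}$ we obtain
$$
\int_E\frac{dy}{\tau}\le Cs_0+C\int_{s_0}^\infty(\beta^ds^{-d}+\gamma^ds^{-2d})\,ds\le Cs_0 .
$$
The second assertion now follows from (\ref{gradv}) and the Poincar\'e inequality on $E$. The same argument applies to $v_0$ on $B_2$. It gives the first
assertion, because on $E_0$ we have $\tau_0/2\le\tau\le\tau_0$ and hence $|v-v_0|\le C$.
\end{proof}

Next we consider annuli on which the equation is close to one with constant coefficients. Let $N=N(d,\nu)\ge6$ be an integer to be chosen. For $k>2N$
define $\eps_k\ge0$ by
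$$
\eps_k^2=\fint_{B(x,r_{k-2N-1})}|A-S_k|^2dy+\int_{E_k^{2N+1}}\bigl(r_k^{2-d}|b|^2+|b|^d\bigr)dy+M(x,r_k),
$$
and put
$$
\Sigma=1+\sum_{k>2N}\min\{1,\eps_k^2\}.
$$
Fix a smooth probability density $\theta$ with support in $\{1/16<|y|<8\}$ that is positive on $\{1/8\le|y|\le4\}$. For $k\ge3$ let
$$
\varrho_k=\int\varrho(x+r_ky)\theta(y)\,dy,\qquad X_k=\frac{\|\varrho-\varrho_k\|_{*,E_k^2}}{\varrho_k\,r_k^{d+1}} .
$$
Since $\varrho\ge0$, we have $X_k\le C$. An index $k$ is called good if $k>2N$ and $\eps_k\le\eps_*$, where $\eps_*>0$ is chosen after $N$.

\begin{lemma}\label{lem5}
One can choose $N$ and $\eps_*$, depending only on $d$ and $\nu$, so that for all good $k$
\begin{equation}\label{rec}
X_k\le\tfrac14(X_{k-N}+X_{k+N})+C\eps_k .
\end{equation}
Consequently, $\sum_{k\ge3}X_k^2\le C\Sigma$.
\end{lemma}
\begin{proof}
In this proof constants that depend on $N$ are denoted by $C_N$. Let $k$ be good, $r_k=1$, $S=S_k$ and $a=|A-S|+|b|+|c|$.
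If $\eps_*$ is small, all balls $B(y,|y|/16)$ with $y\in E_k^{2N}$ are admissible. So $|\nabla v|\le C/|y|$ on $E_k^{2N}$, and the means of $\varrho$ over these balls
are at most $C_N\varrho_k$. Apply Proposition \ref{prop1} with $\lambda=\varrho_k$ to finitely many of them. This gives
\begin{equation}\label{two}
\int_{E_k^{2N}}a\varrho\,dy\le C_N\eps_k\varrho_k,\qquad
\int_{E_k^1}a|\varrho-\varrho_k|\,dy\le C_N\eps_k(\eps_k+X_k)\varrho_k .
\end{equation}
By Lemma \ref{lem3}, H\"older's inequality on $E_k$ and (\ref{rh}),
\begin{equation}\label{flux}
\int_{B_1}|c|\varrho\,dy\le C\eps_k^2\varrho_k .
\end{equation}
Therefore, if $\psi\in C_0^\infty(\mathbb{R}^d)$ and $\nabla\psi=0$ outside $E_k^{2N}$, then (\ref{frozen}) yields
\begin{equation}\label{almost}
\Bigl|\int\varrho\,\Delta_S\psi\,dy\Bigr|\le C_N\eps_k\varrho_k\|\psi\|_{C^2}.
\end{equation}

Let $\vartheta$ be a smooth probability density with a fixed profile that depends only on $\langle S^{-1}y,y\rangle$ and is supported where this form lies between
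$1$ and $2$. Put $\vartheta_t=t^{-d}\vartheta(\cdot/t)$. If $N$ is large and $|j-k|\le N$, then by (\ref{rh}) and the bound for $\nabla v$ the numbers
$\varrho_j$, $e^{m_j}$ and $\int\varrho\,\vartheta_{r_j}dy$ are comparable, with constants independent of $N$.
By Newton's theorem the function $\Gamma_S*(\vartheta_{r_j}-\vartheta)$ is constant inside the smaller of the two ellipsoidal shells and is zero outside the larger one.
So (\ref{almost}) applies to it, and for small $\eps_*$ we get
\begin{equation}\label{comp}
\varrho_{k-N}+\varrho_{k+N}\le C\varrho_k .
\end{equation}

Now let $\phi$ be a test function from the definition of $X_k$, and let $f=\phi-\theta\int\phi\,dy$. Then
$\int(\varrho-\varrho_k)\phi\,dy=\int\varrho f\,dy$. The function $f$ has zero integral and support in $\{1/16<|y|<8\}$, and $|\nabla f|\le C$.
Hence $h=\Gamma_S*f$ satisfies $\|h\|_{C^2}\le C$, and for $0\le i\le3$
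$$
|D^ih(y)|\le C|y|^{1-d-i}\ \hbox{ if } |y|\ge16,\qquad |D^ih(y)|\le C\ \hbox{ if } |y|\le1/32 .
$$
Apply (\ref{almost}) to
$$
\psi(y)=\chi(2^{-N}y)h(y)-\chi(2^Ny)\bigl(h(y)-h(0)\bigr).
$$
We have $\Delta_S\psi=f+f_1+f_2$, where $f_1$ and $f_2$ have zero integrals and are supported in $E_{k-N}$ and $E_{k+N}$, respectively. In addition,
$|\nabla f_1|\le C2^{-N(d+2)}$ and $|\nabla f_2|\le C2^{2N}$. By the definition of $X_j$,
$$
\Bigl|\int\varrho f_1\,dy\Bigr|\le C2^{-N}\varrho_{k-N}X_{k-N},\qquad
\Bigl|\int\varrho f_2\,dy\Bigr|\le C2^{-N(d-1)}\varrho_{k+N}X_{k+N}.
$$
Together with (\ref{comp}) this gives $X_k\le C2^{-N}(X_{k-N}+X_{k+N})+C_N\eps_k$. Choosing first $N$ and then $\eps_*$, we obtain (\ref{rec}).

At most $C\Sigma$ indices are not good, and $X_k\le C$ for all $k$. Hence $Y_n=(\sum_{k=3}^nX_k^2)^{1/2}$ satisfies $Y_n\le\frac12Y_n+C\Sigma^{1/2}$ for every $n$.
\end{proof}

From now on $N$ and $\eps_*$ are fixed. A good index $k$ is called regular if $\eps_k+X_k\le\eps_{**}$, where $\eps_{**}=\eps_{**}(d,\nu)>0$ is sufficiently small. Put
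$$
V_k=m_k-U_{r_k}(x).
$$

\begin{lemma}\label{lem6}
If the indices $l,\ldots,n-1$ are regular, then
$$
|V_n-V_l|\le C+C\sum_{k=l}^{n-1}(\eps_k^2+X_k^2).
$$
\end{lemma}
\begin{proof}
Let $x=0$. Put
$$
\Theta_{k,S}(y)=r_k^{2-d}(\chi\Gamma_S)(y/r_k),\qquad \kappa_{k,S}=\delta_0-\Delta_S\Theta_{k,S},\qquad \sigma_k=\int\varrho\,\kappa_{k,S_k}\,dy .
$$
On $B(0,0.6r_k)$ the function $\Theta_{k,S}$ differs from $\Gamma_S$ by a constant, which is zero if $d\ge3$. Thus $\kappa_{k,S}$ is a smooth function with support in $E_k$ and
integral $1$, and it depends smoothly on $S$.

Let $k$ be regular and $r_k=1$. By the definition of $X_k$,
\begin{equation}\label{sig}
|\sigma_k-\varrho_k|+|\sigma_{k+1}-\varrho_k|\le CX_k\varrho_k\le\varrho_k/2 .
\end{equation}
The function $\psi_k=\Theta_{k,S_k}-\Theta_{k+1,S_k}$ belongs to $C_0^\infty(B_1)$, its gradient vanishes outside $E_k\cup E_{k+1}$, and
$$
\sigma_{k+1}-\sigma_k=\int(\varrho-\varrho_k)(\kappa_{k+1,S_{k+1}}-\kappa_{k+1,S_k})\,dy+\int\varrho\,\Delta_{S_k}\psi_k\,dy .
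$$
Since $|S_{k+1}-S_k|\le C\eps_k$, the first integral is $O(\eps_kX_k\varrho_k)$. For the second one use (\ref{frozen}), estimate the term with $c$ by (\ref{flux}),
and replace $\varrho$ by $\varrho_k$ in the other terms with the aid of (\ref{two}). We get
$$
\sigma_{k+1}-\sigma_k=-\varrho_k\int L\psi_k\,dy+O\bigl((\eps_k^2+X_k^2)\varrho_k\bigr).
$$
Here
\begin{equation}\label{lin}
\Bigl|\int L\psi_k\,dy\Bigr|\le C\int_{E_k\cup E_{k+1}}(|A-S_k|+|b|)\,dy\le C\eps_k .
\end{equation}
In view of (\ref{sig}) it follows that
\begin{equation}\label{incr}
\ln\sigma_{k+1}-\ln\sigma_k=-\int L\psi_k\,dy+O(\eps_k^2+X_k^2).
\end{equation}

It remains to compare the right side with the increment of $U$. Put $J_j(S)=\int_{E_j}L(\Theta_{j,S}-\Gamma_S)\,dy$. Then
\begin{equation}\label{tel}
\int L\psi_k\,dy=J_k(S_k)-J_{k+1}(S_k)+\int_{E_k}L\Gamma_{S_k}\,dy .
\end{equation}
We have $|A_{x,r}-S_k|\le C\eps_k$ for $r_{k+1}\le r\le r_k$. Subtracting $S_k$ from $A$ on every sphere, we see that the last integral equals
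$U_{r_k}-U_{r_{k+1}}+O(\eps_k^2)$. By the divergence theorem,
$$
J_j(S)=-\tr\bigl(S_jT(S)\bigr)+\int_{E_j}(L-\Delta_{S_j})(\Theta_{j,S}-\Gamma_S)\,dy,\qquad
T(S)=\int_{\partial B_1}y\otimes\nabla\Gamma_S(y).
$$
For $j=k,k+1$ the integral over $E_j$ and its Lipschitz constant in $S$ are $O(\eps_k)$. By homogeneity,
$T(S)$ is the value of the distribution $D^2\Gamma_S$ on the radial function $\chi$. Passing to Fourier transforms, we find
$$
T(S)=\fint_{\partial B_1}\frac{\xi\otimes\xi}{\langle S\xi,\xi\rangle}.
$$
Hence $\tr(ST(S))=1$, and $T$ is the gradient of the smooth function $\gamma(S)=\fint_{\partial B_1}\ln\langle S\xi,\xi\rangle$. Therefore,
\begin{align*}
J_{k+1}(S_{k+1})-J_{k+1}(S_k)&=\tr\bigl((S_{k+1}-S_k)T(S_k)\bigr)+O(\eps_k^2)\\
&=\gamma(S_{k+1})-\gamma(S_k)+O(\eps_k^2).
\end{align*}
Combining this with (\ref{incr}) and (\ref{tel}), we conclude that the numbers
$$
W_j=\ln\sigma_j-U_{r_j}-J_j(S_j)+\gamma(S_j)
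$$
satisfy $|W_{k+1}-W_k|\le C(\eps_k^2+X_k^2)$. By (\ref{sig}) and the comparability of $\varrho_k$, $e^{m_k}$ and $e^{m_{k+1}}$, we also have $|W_j-V_j|\le C$ for $j=k,k+1$.
Summation over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{lem5}, at most $C\Sigma$ indices are not regular. Every maximal block of regular indices is preceded by one of them, so there are at most $C\Sigma$ blocks.
Apply Lemma \ref{lem6} to the blocks. For the other indices use Lemma \ref{lem4} and the bound $|U_{r_{k+1}}-U_{r_k}|\le C(1+\beta_k)$, where
$\beta_k=\|b\|_{L^d(E_k)}$. Since $\beta_k\le1+\min\{\beta_k,\beta_k^d\}$, we obtain
$$
\sup_k|V_k-m|\le C\Bigl(\Sigma+\|b\|_d+\|c\|_d^{1/2}+\sum_{k\ge-2}\min\{\beta_k,\beta_k^d\}\Bigr).
$$
For all large $k$ the ball $B(x,2r_k)$ is admissible. Then $|\ln\varrho_{x,r}-m_k|+|U_r-U_{r_k}|\le C$ for $r_{k+1}\le r\le r_k$.
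Put $e_k=r_k^{2-d}\int_{E_k}|b|^2dy$. The mean oscillation on a ball is controlled by that on any concentric ball of comparable larger radius.
So the definition of $\Sigma$ shows that the left side of (\ref{est2}) is at most
\begin{equation}\label{core}
C\Bigl(\Lambda_0+\int_0^1\fint_{B(x,r)}|A-A_{x,r}|^2dy\,\frac{dr}r+\sum_{k\ge0}\min\{1,e_k\}\Bigr),
\end{equation}
where
$$
\Lambda_0=1+\|b\|_d+\|c\|_d^{1/2}+\sum_{k\ge-2}\min\{\beta_k,\beta_k^d\}+\sum_{k\ge0}\min\{1,M(x,r_k)\}.
$$

We check that $\Lambda_0\le C\Lambda$. For the first choice of $\Lambda$ this follows from $\sum\beta_k^d\le\|b\|_d^d$ and the inequality
$\sum_{k\ge0}\min\{1,2^{-k}T\}\le C\ln(2+T)$. For the second choice note that $\|b\|_{L^d(B(x,2r_k))}\le Cr_k^{1-d/p}\|b\|_p$.
Hence $\sum\beta_k\le C\|b\|_p$, and $M(x,r_k)\le Cr_k\|c\|_d$ for all but $C\ln(2+\|b\|_p)$ indices. Estimate (\ref{est2}) follows in both cases.

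Finally, $|A-A_{x,r}|^2\le C|A-A_{x,r}|$, and the inequality $t^2\le t+t^d$ with $t=r_k|b|$ gives
\begin{equation}\label{interp}
\min\{1,e_k\}\le r_k^{1-d}\int_{E_k}|b|\,dy+\min\{\beta_k,\beta_k^d\}.
\end{equation}
Thus (\ref{core}) is at most $C(\Lambda+P_1(x))$. Together with (\ref{U}) this proves (\ref{est1}).
\end{proof}

\section{The Harnack inequality and its sharpness}

The first consequence of Theorem \ref{th1} contains \cite[Theorem 3.5]{BRS} for nonnegative solutions.

\begin{theorem}\label{th2}
Let conditions $\rm\bf H_a$ and $\rm\bf H_b$ hold and let $P_1\in L^\infty(B_1)$. Then every nonnegative solution to {\rm(\ref{eq1})} on $B_4$ satisfies
$$
\esssup_{B_1}\varrho\le\exp\bigl(C\Lambda+C\|P_1\|_{L^\infty(B_1)}\bigr)\essinf_{B_1}\varrho
$$
with either choice of $\Lambda$ and $C$ from Theorem {\rm\ref{th1}}. In particular, {\rm(\ref{sharp})} holds.

If, in addition, the two integrals defining $P_1(x)$, restricted to $(0,r)$ and $B(x,r)$, tend to zero as $r\to0$ uniformly in $x\in B_1$,
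then $\varrho$ has a continuous version on $B_1$.
\end{theorem}
\begin{proof}
The inequality is (\ref{est1}) at the Lebesgue points of $\varrho$. It implies (\ref{sharp}), since $P_1\le\int_0^1w(r)\,dr/r+C\|b\|_p$ for $p>d$.

Under the additional hypothesis, $\sum_{k\ge n}\eps_k^2\to0$ uniformly in $x$, by (\ref{interp}) and the absolute continuity of the integral of $|b|^d$.
The numbers $T_n=\sup_x(\sum_{k\ge n}X_k^2)^{1/2}$ are finite by Lemma \ref{lem5}, and (\ref{rec}) gives $T_n\le\frac12T_{n-N}+o(1)$. So $T_n\to0$, and all large indices
are regular for every $x$. By (\ref{incr}) and the first inequality in (\ref{lin}), the continuous functions $\ln\sigma_k(x)$ converge uniformly on $B_1$.
At the Lebesgue points their limit is $\ln\varrho(x)$.
\end{proof}

\begin{remark}\rm
The second integral in $P_1$ is bounded if $|b|\in L^{d,1}$. By the Poincar\'e inequality, the first one is at most $C\int|x-y|^{1-d}|\nabla A(y)|\,dy$.
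For instance, it is bounded for
$$
A(y)=I+\sum_{k\ge1}Q\bigl(8^k(y-2^{-k}e)\bigr),
$$
where $e$ is a unit vector and $Q\in C_0^\infty(B_1)$ is any nonzero nonnegative definite matrix function. Indeed, the $k$th term contributes at most
$C(Q)\min\{1,(8^k|x-2^{-k}e|)^{1-d}\}$. This matrix does not belong to $VMO$.
\end{remark}

We turn to necessary conditions. Put $U(x)=\limsup_{r\to0}U_r(x)$.

\begin{theorem}\label{th3}
Let conditions $\rm\bf H_a$ and $\rm\bf H_b$ hold, let $P_2\in L^\infty(B_1)$, and let $\varrho$ be a nonnegative nonzero solution on $B_4$.
Then $H(\varrho)<\infty$ if and only if $U\in L^\infty(B_1)$. In this case
$$
\Bigl|\ln H(\varrho)-\bigl(\esssup_{B_1}U-\essinf_{B_1}U\bigr)\Bigr|\le C\bigl(\Lambda+\|P_2\|_{L^\infty(B_1)}\bigr).
$$
\end{theorem}
\begin{proof}
By (\ref{est2}) we have $|\ln\varrho-m-U|\le C(\Lambda+P_2)$ a.e. on $B_1$.
\end{proof}

The hypothesis is fulfilled if $A$ satisfies (\ref{dmo}) and $|b|\in L^{d,2}$. For $d=2$ this is the whole space $L^2$.
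The next result shows that, at the endpoint $p=d$, Theorem \ref{th2} gives the exact condition on the size of the drift in every dimension.

\begin{theorem}\label{th4}
Let $A$ satisfy $\rm\bf H_a$ and let the first integral in $P_1$ be bounded on $B_1$ by a number $K_0$. Given $0\le g\in L^d(B_4)$, let $H_g$ be the supremum of $H(\varrho)$ over
all nonnegative nonzero solutions to all equations {\rm(\ref{eq1})} with this matrix, $|b|\le g$ and $c=0$. Put
$$
K_g=\sup_{x\in B_1}\int_{B(x,1)}\frac{g(y)}{|x-y|^{d-1}}\,dy .
$$
Then $C^{-1}K_g-C'\le\ln H_g\le CK_g+C'$, where $C'$ depends only on $d$, $\nu$, $K_0$ and $\|g\|_d$.
In particular, $H_g$ is finite if and only if $K_g$ is finite.
\end{theorem}
\begin{proof}
The upper bound is contained in Theorem \ref{th2}.

Each of the equations in question has a nonnegative nonzero solution. Indeed, mollify the coefficients and take positive solutions of the resulting smooth equations
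(see, e.g., \cite[Theorem 4.1]{BRS}) with integral $1$ over $B_1$. The $d$th powers of the mollified drifts are uniformly integrable, so Lemma \ref{lem2} bounds these solutions in
$L^{d'}_{loc}(B_4)$. The coefficients converge in $L^d(B_4)$, hence any weak limit point is a required solution.

For the lower bound we may assume, by monotone convergence, that $g$ is bounded. Fix $x\in B_1$, denote by $K$ the integral in the definition of $K_g$, and take
$b(y)=\alpha g(y)(x-y)/|x-y|$ with $0<\alpha\le1$. Using (\ref{U}) for the part containing $A$ and the inequality $t^2\le t+t^d$, we get
$$
\liminf_{r\to0}U_r(x)\ge C^{-1}\alpha K-C',\qquad P_2(x)\le\alpha^2K+C' .
$$
For sufficiently small $\alpha=\alpha(d,\nu)$ estimate (\ref{est2}) gives $\ln\esssup_{B_1}\varrho\ge m+C^{-1}K-C'$.
On the other hand, $\int_{B_1}P_1\,dx\le C'$, so $\ln\essinf_{B_1}\varrho\le m+C'$ by (\ref{est1}).
\end{proof}

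We end with examples showing that the estimates cannot be improved.

\begin{example}\rm
All three terms in (\ref{sharp}) have the right order. The function $e^{\lambda x_1}$, $\lambda>0$, has $\ln H=2\lambda$. It solves (\ref{eq1}) with $A=I$ both for $b=(\lambda,0,\ldots,0)$, $c=0$ and for
$b=0$, $c=-\lambda^2$. Next, let $b=0$, $c=0$, $0<\eps<1/2$ and
$$
A(y)=I+\frac{|y|^2I-y\otimes y}{|y|^2+\eps^2},\qquad \varrho(y)=(|y|^2+\eps^2)^{(d-1)/2}.
$$
For radial $\psi$ we have $L\psi=(r^{d-1}\varrho)^{-1}(r^{d-1}\varrho\,\psi')'$, so $\varrho$ is a solution by rotation invariance.
Here $I\le A\le2I$ and $w(r)\le C\min\{1,r/\eps\}$. Hence $\int_0^1w(r)\,dr/r\le C|\ln\eps|$, while $\ln H(\varrho)\ge(d-1)|\ln\eps|$.
\end{example}

The next example uses concentration of a flux on thin tubes, as in the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS}.

\begin{example}\rm
Let $d\ge3$, $A=I$, $c=0$. For every $\eps>0$ there are smooth drifts $b_n$ and smooth positive solutions $\varrho_n$, $n\ge1$, such that
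$$
\ln H(\varrho_n)\ge n\ln2,\qquad \|P_1\|_\infty\le C\eps n+C_\eps,\qquad \|b_n\|_d^d\le C_\eps n,
$$
and $\sup_n\|b_n\|_q<\infty$ for each $q<d$. So, whatever the constant in front of $P_1$, the term $\|b\|_d^d$ in (\ref{main}) and in Theorem \ref{th2} can be replaced neither by
$o(\|b\|_d^d)$ nor by an increasing function of $\|b\|_q$ with $q<d$.
\end{example}
\begin{proof}
Let $E=\{1/2<|y|<1\}$. Take a smooth function $f$ with $1\le f\le2$, $f=2$ on $B_{1/2}$, $f=1$ outside $B_1$ and $F=\nabla f\in C_0^\infty(E)$.
For small $\mu>0$ let $\vartheta\ge0$ be a smooth $\mathbb{Z}^{d-1}$-periodic function on $\mathbb{R}^{d-1}$ with mean $1$ and support in the $\mu$-neighborhood of $\mathbb{Z}^{d-1}$.
The periodic solution of $\Delta\psi=\vartheta-1$ with mean zero has $\int_{[0,1]^{d-1}}(|\psi|+|\nabla\psi|)\le C$, because the periodic Green function and its gradient are integrable.
Let $\hat y_i$ be $y$ with the $i$th coordinate deleted, and for small $h>0$ put
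$$
\vartheta_i(y)=\vartheta(\hat y_i/h),\qquad Y^i(y)=h^2F^i(y)\psi(\hat y_i/h),\qquad G=F+\Delta Y-\nabla\dv Y .
$$
Then $\dv G=\Delta f$. Since $\psi(\hat y_i/h)$ does not depend on $y_i$, we have $G^i=F^i\vartheta_i+R^i$ (no summation) with $\|R\|_1\le Ch$.

Choose $\xi\in C_0^\infty(E)$ such that $0\le\xi\le1$, $\xi=1$ on the supports of all $F^i\vartheta_i$, and $\|\xi\|_1+\|\nabla\xi\|_1\le C\mu^{d-2}/h$. For $\lambda\ge1$ put
$$
\varrho=fe^{\lambda\xi},\qquad b=(G+\nabla\varrho-\nabla f)/\varrho .
$$
Then $\Delta\varrho=\dv(b\varrho)$, $b\in C_0^\infty(E)$ and $\|b\|_1\le C(e^{-\lambda}+h+\lambda\mu^{d-2}/h)$. Choosing $\lambda$, $h$ and $\mu$ in this order, we make $\|b\|_1\le\eps$.

Now let
$$
\varrho_n(y)=\prod_{k=0}^{n-1}\varrho(2^ky),\qquad b_n(y)=\sum_{k=0}^{n-1}2^kb(2^ky).
$$
The terms of $b_n$ have disjoint supports. So $\varrho_n$ is a solution, $\|b_n\|_d^d=n\|b\|_d^d$, and the norms $\|b_n\|_q$ are bounded for $q<d$.
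We have $\varrho_n(0)=2^n$ and $\varrho_n=1$ near $\partial B_1$. The function $\Phi=|\cdot|^{1-d}*|b|$ is bounded, and $\Phi\le C\eps$ outside $\{1/4\le|x|\le2\}$. Hence
$P_1(x)\le\sum_{k<n}\Phi(2^kx)\le C\eps n+C_\eps$.
\end{proof}

\begin{example}\label{ex3}\rm
For $d\ge3$ the boundedness of $P_2$ cannot be omitted from Theorem \ref{th3}, even if $A=I$ and $c=0$.
Let $J\in C_0^\infty(\{1/2<|y|<1\})$ be a divergence free vector field such that $\phi(y)=\langle J(y),y\rangle$ is not identically zero and $|\phi|\le1/2$. Put
$$
\varrho(y)=1+\sum_{k\ge1}k^{-1/2}\phi(2^ky),\qquad j(y)=\sum_{k\ge1}k^{-1/2}2^kJ(2^ky),\qquad b=\frac{\nabla\varrho+j}{\varrho}.
$$
Then $\varrho$ is a solution, $1/2\le\varrho\le3/2$, and $|b|\in L^d$ because $\sum k^{-d/2}<\infty$. On $B_1$ the function $U$ differs from $\partial_i\Gamma_I*b^i$ by a bounded function. Write
$$
b=\nabla\ln\varrho+j-j(\varrho-1)+j(\varrho-1)^2/\varrho .
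$$
The contributions of these four terms are $\ln\varrho(x)$, $0$, $-\sum k^{-1}\Phi(2^kx)$ and $O(\sum k^{-3/2})$, where $\Phi=\partial_i\Gamma_I*(\phi J^i)$.
The function $\Phi$ is smooth and is $O(|x|^{1-d})$ at infinity, and
$$
\Phi(0)=-|\partial B_1|^{-1}\int\phi^2|y|^{-d}dy<0 .
$$
Hence $U(x)\to+\infty$ as $x\to0$, although $H(\varrho)\le3$.
\end{example}

Thus for $d\ge3$ and an individual drift in $L^d$ with unbounded $P_2$ we do not have a criterion. Example \ref{ex3} shows that it cannot be the boundedness of $U$.

\end{document}
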